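\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\def\av{\boldsymbol{a}} \def\cv{\boldsymbol{c}} \def\hv{\boldsymbol{h}}
\def\nv{\boldsymbol{n}} \def\sv{\boldsymbol{s}} \def\uv{\boldsymbol{u}}
\def\vv{\boldsymbol{v}} \def\wv{\boldsymbol{w}} \def\xv{\boldsymbol{x}}
\def\yv{\boldsymbol{y}} \def\zv{\boldsymbol{z}} \def\xiv{\boldsymbol{\xi}}
\def\kv{\boldsymbol{k}} \def\zero{\boldsymbol{0}}
\def\Am{\boldsymbol{A}} \def\Fm{\boldsymbol{F}} \def\Hm{\boldsymbol{H}}
\def\Mm{\boldsymbol{M}} \def\Um{\boldsymbol{U}} \def\Ix{\boldsymbol{I}}
\def\Sm{\boldsymbol{\Sigma}}
\def\real{\mathbb{R}} \def\ints{\mathbb{Z}} \def\Ex{\mathbb{E}} \def\prob{\mathbb{P}}
\def\lat{\Lambda} \def\ball{\mathcal{B}} \def\cand{\mathcal{C}}
\def\vol{\mathrm{Vol}} \def\tr{\mathrm{tr}}

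\begin{document}

\title{Universal Lattices for Covering and Quantization Under Unknown Hilbert Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For quantization under a quadratic distortion whose weight matrix is known only at the encoder, it is shown that one lattice can serve all weight matrices. The encoder applies a minimum mean-square error (MMSE) matrix, after which the reproduction falls in a sphere that does not depend on the weights. At any fixed rate and in high dimension, the lattice points in this sphere attain the random-coding distortion for every weight matrix, with no dither or other common randomness. For a Gaussian source the gap to waterfilling is thus at most $0.11$ bit, whereas lattices had been argued to lose at least $0.254$ bit. The main tool is a version of the Minkowski-Hlawka theorem that holds for $e^{cn^2\log n}$ regions of $\real^n$ at once. It also yields lattices all of whose linear images of bounded condition number are good for covering, quantization and coding.
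\end{abstract}

\begin{IEEEkeywords}
Lattice coverings, Minkowski-Hlawka theorem, universal quantization, weighted mean-square error.
\end{IEEEkeywords}

\section{Introduction}

Lattices are attractive as quantizers because a short description specifies the entire codebook, and in a known norm they lose nothing in high dimension. Rogers~\cite{Rogers59} proved the existence of lattice coverings of subexponential density. Zamir and Feder~\cite{ZF} showed that the best lattice quantizers approach the normalized second moment of a sphere. Loeliger~\cite{Loeliger} derived coding theorems by averaging over construction-$A$ lattices, and Erez \textit{et al.}~\cite{ELZ} found lattices that are simultaneously good for packing, covering, quantization and coding. Ordentlich \textit{et al.}~\cite{ORW} showed that a random lattice covers efficiently with respect to any given convex body. In these results the norm is chosen before the lattice.

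Lattices that serve many norms have been studied for fading channels. Luzzi and Vehkalahti~\cite{LV} came within a constant gap of capacity using division algebras, and Campello \textit{et al.}~\cite{CLB} treated compound channels with a fixed number of antennas. Hindy and Nosratinia~\cite{HN} confined the channel realization to an MMSE equalizer, whose output noise lies in a fixed sphere. They also observed that the Minkowski-Hlawka theorem supplies a lattice for each realization, but not one for all of them. The matrices in these works are block-diagonal, with $O(n)$ parameters in dimension~$n$.

Dense matrices, with order $n^2$ parameters, arise in the compression of neural network weights. A vector $\wv$ must be stored under the distortion $(\wv-\hat\wv)^T\Sm(\wv-\hat\wv)$, where $\Sm$ is known to the encoder but the decoder is fixed. The diagonal case goes back to Martinian \textit{et al.}~\cite{MWZ}. Harbuzova \textit{et al.}~\cite{HOP} proved that an unstructured random codebook is within $0.11$ bit of waterfilling for all $\Sm$ at once. Lifar \textit{et al.}~\cite{WaterSIC} and Ordentlich and Polyanskiy~\cite{OP} came within $0.255$ bit at high rate, using a rectangular lattice that depends on~$\Sm$. Whether one lattice can match the random codebook is discussed in~\cite[Section~2]{HOP}. It is argued there that it cannot: each lattice is rectangular in some Hilbert norm, and then loses $0.254$ bit. However, this is a high-resolution argument, in which the rate is taken large after the lattice is fixed. It does not decide the question in the regime of the $0.11$-bit theorem, where the rate is fixed and $n$ grows.

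In this paper we settle the question in that regime, and the answer is affirmative. We carry the idea of~\cite{HN} over to source coding: an MMSE matrix absorbs the dependence on $\Sm$ and places the reproduction in a fixed sphere, which becomes the shaping region (Theorem~\ref{thm:quant}). It remains to find a lattice that comes close to every admissible set of reproductions. For this we prove an averaging theorem that is uniform over $e^{cn^2\log n}$ regions (Theorem~\ref{thm:uniform}). The logarithm is what makes it applicable, since a net of Hilbert norms has $e^{Cn^2}$ members, with $C$ growing as the net is refined. The same theorem extends the covering, quantization and coding results of~\cite{ELZ} to all Hilbert norms of bounded distortion (Theorem~\ref{thm:norms}).

The notation is as follows. Vectors and matrices are in boldface, $\|\xv\|_{\Mm}^2=\xv^T\Mm\xv$, and $\|\cdot\|_{op}$, $\|\cdot\|_F$ are the operator and Frobenius norms. $\ball(r)$ is the ball of radius $r$ about the origin of $\real^n$. The distance from $x$ to the nearest integer is $\langle x\rangle$, and $e(x)=e^{2\pi ix}$. Logarithms are natural, and rates are in nats unless bits are specified. The dimension $n=2m$ is even, and is taken large after all constants are fixed.

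\section{Overview of Lattice Quantization}

Let $\lat\subset\real^n$ be a lattice whose Voronoi region $\mathcal V$ has unit volume. Its covering radius $R_c(\lat)$ is the largest norm of a point of $\mathcal V$, and its normalized second moment is $G(\lat)=\frac1n\int_{\mathcal V}\|\sv\|^2d\sv$. Let $r_n$ be the radius of the ball of unit volume. Then
\begin{equation}
\sqrt{\frac{n}{2\pi e}}\le r_n=(1+o(1))\sqrt{\frac{n}{2\pi e}},\qquad R_c(\lat)\ge r_n,\qquad \frac1{2\pi e}<G(\lat)\le\frac{R_c(\lat)^2}{n}.
\label{eq:basic}
\end{equation}

We use the lattice of a system of linear forms, familiar from Diophantine approximation. Let $T$ be a large constant, and let $\Am$ be an $m\times m$ matrix with rows $\av_i^T$ whose entries are independent and uniform on $[0,1)$. Define
\begin{equation}
\lat=\big\{\big(\yv/T,\;T(\Am\yv+\zv)\big):\ \yv,\zv\in\ints^m\big\}.
\label{eq:ensemble}
\end{equation}
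The box $[0,1/T)^m\times[0,T)^m$ is a fundamental domain, so $\lat$ has unit covolume.

Integer points in a ball are counted by the Chernoff bound
\begin{equation}
\big|\{\zv\in\ints^r:\|\zv\|^2\le Q\}\big|\le e^{sQ}\Big(\sum_{k\in\ints}e^{-sk^2}\Big)^r,\qquad s>0.
\label{eq:count}
\end{equation}
Two classical inequalities are also needed.

\begin{lemma}[Kolmogorov-Rogozin~\cite{Rogozin}]
There is an absolute constant $C_0$ such that independent integer random variables $X_j$ satisfy
\[
\max_z\prob\Big(\sum_jX_j=z\Big)\le C_0\Big(\sum_j\big(1-\max_x\prob(X_j=x)\big)\Big)^{-1/2}.
\]
\label{lem:KR}
\end{lemma}

\begin{lemma}[Erd\H{o}s-Tur\'an~{\cite[Chapter~1]{Montgomery}}]
For $x_1,\ldots,x_N\in\real/\ints$, an arc $I$ and an integer $H\ge1$,
\[
\Big||\{j:x_j\in I\}|-N|I|\Big|\le\frac{N}{H+1}+3\sum_{h=1}^H\frac1h\Big|\sum_je(hx_j)\Big|.
\]
\label{lem:ET}
\end{lemma}

\section{Universal Lattices}

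\subsection{Arbitrary regions}

\begin{theorem}
Let $K\ge1$ and $0<\epsilon\le1$. For every sufficiently large $T$ there is $c>0$ with the following property. Let $\mathcal F$ be any collection of at most $n^{cn^2}$ pairs $(S,\Mm)$, where $S\subset\real^n$ is a Borel set of diameter at most $K\sqrt n$, $\Mm\succeq0$ and $\tr(\Mm)\le2n$. With probability tending to one as $n\to\infty$, the lattice~\eqref{eq:ensemble} satisfies the following for all pairs in $\mathcal F$.
\begin{itemize}
\item[(a)] If $\vol(S)\ge e^{\epsilon n}$, there are $\vv\in\lat$ and $\sv\in S$ with $\|\vv-\sv\|_{\Mm}\le\epsilon\sqrt n$.
\item[(b)] $|\lat\cap S|\le e^{\epsilon n}\max\big\{1,\vol\big(S+\ball(\epsilon\sqrt n)\big)\big\}$.
\end{itemize}
\label{thm:uniform}
\end{theorem}

\begin{proof}
We discretize $S$ into a list of candidates and expose the rows of $\Am$ one at a time. Each row should retain a fraction $1/q$ of the list, for a large constant $q$. The first lemma shows that a row misbehaves with probability $m^{-\Omega(m)}$, which is the source of the logarithm.

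\begin{lemma}
For any $\delta,L,\theta>0$ there is $c_1>0$ such that the following holds for large $m$. Consider a list of at most $N$ pairs $(\yv_j,I_j)$, where the $I_j\subset\real/\ints$ are arcs of a common length and the $\yv_j\in\ints^m$ lie in a set of diameter at most $L\sqrt m$. Suppose no vector occurs more than $e^{-\delta m}N$ times. If $\av$ is uniform on $[0,1)^m$, then
\[
\prob\Big(\Big||\{j:\av^T\yv_j\in I_j\}|-\sum_j|I_j|\Big|\ge\theta N\Big)\le m^{-c_1m}.
\]
\label{lem:hash}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:hash}.
\end{proof}

A few rows will misbehave nevertheless. This is harmless unless they correspond to large diagonal entries of $\Mm$, and the second lemma treats such rows in advance. Let $r=\lfloor\epsilon m/2\rfloor$ and $\Xi=\{\pm1\}^r\times\{0\}^{m-r}$.

\begin{lemma}
Given $\epsilon$, $T$ and an integer $q\ge2$, there is $\gamma>0$ such that the following holds with probability tending to one. For every $J\subset\{1,\ldots,m\}$ with $|J|\le\gamma m$, all $\psi_i\in\real$, all $b_i\ge0$ and every $m\times m$ matrix $\Mm_1\succeq0$,
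\begin{equation}
\min_{\xiv\in\Xi}\Big[\frac{\|\xiv\|_{\Mm_1}^2}{T^2}+T^2\sum_{i\in J}b_i\langle\av_i^T\xiv-\psi_i\rangle\Big]\le\frac{2\,\tr(\Mm_1)}{T^2}+\frac{T^2}{\sqrt q}\sum_{i\in J}b_i.
\label{eq:heavy}
\end{equation}
\label{lem:heavy}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:heavy}.
\end{proof}

{\em Parameters:} Take $T$ so large that $5/T^2\le\epsilon^2/9$ and
\begin{equation}
\big|\{\zv\in\ints^m:\|\zv\|\le2K\sqrt m/T\}\big|\le e^{\epsilon m/4},
\label{eq:wrap}
\end{equation}
which is possible by~\eqref{eq:count} with $s=T$. Next take an integer $q\ge2T$ with $4T^2/\sqrt q\le\epsilon^2/9$, and take $\gamma$ from Lemma~\ref{lem:heavy}. Choose $\phi>0$ with $T^2\phi/\gamma\le\epsilon^2/9$ and $\phi\log q\le\epsilon$. Finally, take $c_1$ from Lemma~\ref{lem:hash} with
\[
\delta=\epsilon/2,\qquad L=2TK+4,\qquad\theta=(1-e^{-\epsilon/4})/q,
\]
and put $c=c_1\phi/8$.

Fix a pair $(S,\Mm)$. Write $\sv=(\sv',\sv'')\in\real^m\times\real^m$. Let $\Mm_1$ be the upper left $m\times m$ block of $\Mm$, and let $b_i=M_{m+i,m+i}$. The {\em cell} with index $\kv\in\ints^m$ is $\frac Tq(\kv+[0,1)^m)$, and its {\em label} is $\uv=\kv\bmod q$. A pair $(\yv,\uv)$ {\em matches} row $i$ if $\av_i^T\yv\in[u_i/q,(u_i+1)/q)$ modulo one.

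{\em Candidates:} Suppose $\vol(S)\ge e^{\epsilon n}$. Round each coordinate of $T\sv'$ independently and without bias to an adjacent integer. The result is $\yv$ with probability $p(\yv|\sv')=\prod_i(1-|Ts'_i-y_i|)^+$. The mean of $\|\yv/T-\sv'\|_{\Mm_1}^2$ is at most $\tr(\Mm_1)/4T^2$, so with probability at least $\frac12$,
\begin{equation}
\|\yv/T-\sv'\|_{\Mm_1}^2\le n/T^2.
\label{eq:round}
\end{equation}
Call $\sv\in S$ a {\em witness} of $(\yv,\kv)$ if $p(\yv|\sv')>0$, \eqref{eq:round} holds, and $\sv''$ lies in cell $\kv$. The integral of $p(\yv|\sv')$ over $\sv'$ is $T^{-m}$, and a cell has volume $(T/q)^m$. Hence at least $\frac12q^m\vol(S)$ pairs $(\yv,\kv)$ have a witness.

If two of these cells have the same label, their indices differ by $q\zv$, where $T\|\zv\|\le K\sqrt n+T\sqrt m/q\le2K\sqrt m$. By~\eqref{eq:wrap}, the set $\cand$ of pairs $(\yv,\uv)$ that have a witness satisfies
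\[
|\cand|\ge\tfrac12e^{7\epsilon m/4}q^m.
\]

{\em Heavy rows:} Let $J=\{i:b_i>4/\gamma\}$, so that $|J|\le\gamma m$, and expose the rows in $J$. For each $(\yv,\uv)\in\cand$, let $\xiv$ be the lexicographically first minimizer in~\eqref{eq:heavy} with $\psi_i=u_i/q-\av_i^T\yv$. Replace $\yv$ by $\tilde\yv=\yv+\xiv$, and delete the entries of $\uv$ that are indexed by $J$. This map is at most $2^rq^{|J|}$-to-one, so its image $\cand'$ satisfies
\[
|\cand'|\ge e^{\epsilon m}q^{m-|J|}.
\]
The vectors $\tilde\yv$ lie in a set of diameter at most $L\sqrt m$, and $\cand'$ is independent of the rows outside $J$.

{\em Remaining rows:} Expose the other rows in turn, starting from the list $\cand'$. If a fraction at least $e^{-\epsilon/4}/q$ of the current list matches the new row, keep only the matching pairs. Otherwise declare that the row {\em fails}, and leave the list unchanged.

After $k$ successes the list has at least $e^{3\epsilon m/4}q^{m-|J|-k}$ members. Each $\tilde\yv$ occurs at most $q^{m-|J|-k}$ times, because it determines $k$ entries of its label. Lemma~\ref{lem:hash} therefore applies with $N$ equal to the size of the list. Conditioned on the past, each row fails with probability at most $m^{-c_1m}$. The final list is nonempty.

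{\em Distance:} Suppose that at most $\phi m$ rows fail and that the event of Lemma~\ref{lem:heavy} holds. Take a member of the final list, a pair $(\yv,\uv)\in\cand$ from which it came, and a witness $\sv$. Let $f_i=\langle\av_i^T\tilde\yv-s_i''/T\rangle$. For a successful row, $f_i\le1/q$. For a failed row, $b_if_i\le2/\gamma$. For $i\in J$, we have $f_i\le\langle\av_i^T\xiv-\psi_i\rangle+1/q$.

Choose the integers $z_i$ independently by unbiased rounding of $s_i''/T-\av_i^T\tilde\yv$. The errors $T(\av_i^T\tilde\yv+z_i)-s_i''$ are then independent, with zero mean and variance at most $T^2f_i$. Hence some $\zv$ satisfies
\[
\big\|\big(\zero,\,T(\Am\tilde\yv+\zv)-\sv''\big)\big\|_{\Mm}^2\le T^2\sum_ib_if_i.
\]
Let $\vv$ be the point of~\eqref{eq:ensemble} given by $(\tilde\yv,\zv)$. Then $\vv-\sv$ is the sum of the vector above, $(\yv/T-\sv',\zero)$ and $(\xiv/T,\zero)$. By~\eqref{eq:heavy} and~\eqref{eq:round},
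\[
\|\vv-\sv\|_{\Mm}^2\le3n\Big(\frac5{T^2}+\frac{4T^2}{\sqrt q}+\frac{T^2\phi}{\gamma}\Big)\le\epsilon^2n,
\]
which is~(a).

{\em Counting:} For~(b), let $V=\max\{1,\vol(S+\ball(\epsilon\sqrt n))\}$. Let $\cand_0$ be the set of pairs $(\yv,\uv)$ such that $(\yv/T,\sv'')\in S$ for some $\sv''$ in a cell with label $\uv$. The products of the cubes $(\yv+[0,1)^m)/T$ with the cells are disjoint, and have volume $q^{-m}$ and diameter at most $\epsilon\sqrt n$. Thus $|\cand_0|\le q^mV$. Let $\cand_i$ consist of the pairs in $\cand_0$ that match the first $i$ rows. By~\eqref{eq:wrap}, $|\lat\cap S|\le e^{\epsilon m/4}|\cand_m|$.

Put $N_0=e^{\epsilon m/2}q^mV$. Let $N_i=e^{\epsilon/4}N_{i-1}/q$ if this number is at least $|\cand_i|$. Otherwise declare that row $i$ fails, and let $N_i=N_{i-1}$. In both cases $|\cand_i|\le N_i$ and $N_i\ge e^{\epsilon m/2}q^{m-i}$. Each $\yv$ occurs at most $q^{m-i}$ times in $\cand_i$. By Lemma~\ref{lem:hash} with $N=N_i$, the next row again fails with conditional probability at most $m^{-c_1m}$. If at most $\phi m$ rows fail, then
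\[
|\lat\cap S|\le e^{\epsilon m/4}N_m\le e^{\epsilon m}q^{\phi m}V\le e^{\epsilon n}V.
\]

{\em Error Probability:} In either procedure, more than $\phi m$ rows fail with probability at most $2^mm^{-c_1\phi m^2}$. The union bound over both procedures and all of $\mathcal F$ is
\[
(2m)^{c_1\phi m^2/2}\;2^{m+1}\,m^{-c_1\phi m^2},
\]
which tends to zero. The event of Lemma~\ref{lem:heavy} does not depend on the pair, so the theorem follows.
\end{proof}

\begin{remark}
Markov's inequality applied to the Minkowski-Hlawka average bounds the probability of an excess factor $e^{\epsilon n}$ by $e^{-\epsilon n}$. Moments of order below $n$, which are the ones given by Rogers' formula~\cite{Rogers55}, can improve this only to about $e^{-\epsilon n^2}$. Neither bound survives a union over a net of Hilbert norms when $\epsilon$ is small. Lemma~\ref{lem:hash} is a leftover hash lemma~\cite{ILL} with a much smaller failure probability. The reason for the gain is the one behind the coin-weighing bound of Erd\H{o}s and R\'enyi~\cite{ER}: a sum of $m$ bounded random integers carries order $\log m$ bits.
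\end{remark}

\subsection{Hilbert norms}

\begin{theorem}
There is a sequence of lattices $\lat_n\subset\real^n$ of unit covolume such that, for every $\kappa\ge1$, the following limits hold uniformly over all matrices $\Fm$ of determinant one and condition number at most $\kappa$.
\begin{itemize}
\item Covering: $R_c(\Fm\lat_n)/r_n\to1$.
\item Quantization: $G(\Fm\lat_n)\to\frac1{2\pi e}$.
\item Coding: for each $\sigma^2<\frac1{2\pi e}$, the probability that $\nv\sim\mathcal N(\zero,\sigma^2\Ix)$ leaves the Voronoi region of $\Fm\lat_n$ tends to zero.
\end{itemize}
\label{thm:norms}
\end{theorem}

\begin{proof}
By~\eqref{eq:basic}, the first limit implies the second. By a diagonal argument, it suffices to fix $\kappa$ and $0<\zeta<\frac12$, and to obtain $R_c/r_n\le1+\zeta$ together with vanishing error probability for $2\pi e\sigma^2\le1-2\zeta$. Below, $\epsilon$ is small in terms of $\kappa$ and $\zeta$, and implied constants depend only on $\kappa$.

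The admissible matrices have singular values in $[1/\kappa,\kappa]$. By a volume comparison, they contain an $\epsilon$-net in operator norm with at most $(3\kappa/\epsilon)^{n^2}$ members. Apply Theorem~\ref{thm:uniform} with $K=4\kappa$ and $\Mm=\Ix$ to the ellipsoids
\[
\{\sv:\|\Fm'(\sv-\cv)\|\le t\}.
\]
Here $\Fm'$ lies in the net, $\cv\in\epsilon\ints^n$ lies in the fundamental box, and $t$ is either $e^\epsilon r_n$ or a multiple of $\epsilon\sqrt n$ not exceeding $2\sqrt n$. For large $n$ there are fewer than $n^{cn^2}$ such sets.

{\em Covering:} Given $\Fm$ and a point $\xv$ of the box, take $\Fm'$ and $\cv$ with $\|\Fm-\Fm'\|_{op}\le\epsilon$ and $\|\xv-\cv\|\le\epsilon\sqrt n$. The ellipsoid with $t=e^\epsilon r_n$ has volume $e^{\epsilon n}$. With $\vv$ and $\sv$ from part~(a),
\begin{equation}
\|\Fm(\vv-\xv)\|\le\|\Fm'(\sv-\cv)\|+\epsilon\|\sv-\cv\|+\kappa\|\vv-\sv\|+\kappa\|\cv-\xv\|\le(1+O(\epsilon))\,r_n.
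\label{eq:cover}
\end{equation}

{\em Error Probability:} For $t\le\sqrt n$, the set $\{\|\Fm\vv\|\le t\}$ lies in a listed ellipsoid whose $\epsilon\sqrt n$-neighborhood is contained in $\{\|\Fm'\vv\|\le t+3\kappa\epsilon\sqrt n\}$. Part~(b) therefore gives
\begin{equation}
|\Fm\lat\cap\ball(t)|\le e^{O(\epsilon)n}\big(1+\vol(\ball(t))\big).
\label{eq:spectrum}
\end{equation}
For $\yv\ne\zero$, the vector $\Am\yv$ is uniform modulo $\ints^m$. The expected number of points of $\lat\cap\ball(\sqrt n/10)$ with $\yv\ne\zero$ is thus at most $\vol(\ball(\sqrt n/10+\sqrt m/T))$, which vanishes for $T\ge10$. We may assume there are none, so that $\|\Fm\vv\|\ge t_0\triangleq\sqrt n/(10\kappa)$ whenever $\yv\ne\zero$.

Let $2\pi e\sigma^2\le1-\zeta$ and $r^*=r_n\sqrt{1-\zeta/2}$, so that $\prob(\|\nv\|>r^*)\to0$. Define
\[
f(\|\xv\|)=\prob\big(\|\nv-\xv\|\le\|\nv\|\le r^*\big).
\]
Since $f(t)=\prob(n_1\ge t/2,\ \|\nv\|\le r^*)$ for $t>0$, this function is nonincreasing and vanishes for $t\ge\sqrt n$. It also satisfies $f(t)\le e^{-t^2/8\sigma^2}\le e^{-2t^2}$ and $\int f(\|\xv\|)d\xv\le\vol(\ball(r^*))$. Integrating~\eqref{eq:spectrum} over the level sets of $f$ gives
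\[
\sum_{\vv\in\lat:\,\yv\ne\zero}f(\|\Fm\vv\|)\le e^{O(\epsilon)n}\Big(e^{-2t_0^2}+(1-\zeta/2)^{n/2}\Big),
\]
which vanishes for small $\epsilon$. A point with $\yv=\zero$ contributes at most $e^{-\beta\|\zv\|^2}$, where $\beta=2T^2/\kappa^2$. These points are thinned out by the following lemma.

\begin{lemma}
For $\beta\ge4$ and large $m$, there is a sublattice $\mathcal L\subset\ints^m$ of index at most $2\exp(4e^{-\beta}m)$ such that $\sum_{\zv\in\mathcal L\setminus\{\zero\}}e^{-\beta\|\zv\|^2}=o(1)$, and every coset of $\mathcal L$ in $\ints^m$ contains a vector with $\|\zv\|^2\le18e^{-\beta}m$.
\label{lem:sub}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:sub}.
\end{proof}

Let $\lat'$ be the sublattice of~\eqref{eq:ensemble} with $\zv\in\mathcal L$. By the union bound, the error probability of $\Fm\lat'$ vanishes uniformly in $\Fm$. If $T$ is large, $\lat'$ has index at most $e^{\epsilon n}$, and each point of $\lat$ is within $\epsilon\sqrt n$ of $\lat'$. The covering bound~\eqref{eq:cover} thus holds for $\lat'$ as well. Rescaling $\lat'$ to unit covolume shrinks it by a factor of at most $e^\epsilon$. This does not increase the covering radius, and its effect on the noise is absorbed by passing from $1-\zeta$ to $1-2\zeta$.
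\end{proof}

\begin{remark}
Some restriction on $\Fm$ is necessary, since every lattice has $\ints^n$ as a linear image. Packing cannot be added to the list. By Minkowski's theorem a shortest vector has length at most $2r_n$, and $\Fm$ may contract it by a factor of nearly $\kappa$.
\end{remark}

\section{Quantization with Unknown Weights}

\subsection{Individual sources}

The decoder receives a point $\vv$ of a fixed lattice codebook and a gain $\tau$ from a fixed finite set, and outputs $\tau\vv$. A gain is also transmitted in~\cite{HOP}; here it takes a bounded number of bits. The following result places no restriction on the rank or the condition number of $\Sm$.

\begin{theorem}
Let $R>0$ and $0<\eta<1$. For all large $n$ there are a lattice $\lat$, a ball $\ball$ about the origin with $|\lat\cap\ball|\le e^{n(R+3\eta)}$, and a set $\mathcal T$ of at most $3/\eta^2$ gains, such that
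\begin{equation}
\min_{\tau\in\mathcal T,\ \vv\in\lat\cap\ball}\|\wv-\tau\vv\|_{\Sm}^2\le(1+3\eta)\,\wv^T\Sm(\Ix+t\Sm)^{-1}\wv+6\eta n
\label{eq:main}
\end{equation}
for every $\Sm\succeq0$ with $\tr(\Sm)\le n$, every $t>0$ with $\frac1{2n}\log\det(\Ix+t\Sm)\le R$, and every $\wv$ with $\|\wv\|^2\le2n$.
\label{thm:quant}
\end{theorem}

\begin{proof}
{\em Equalization:} The encoder forms the MMSE matrix
\[
\Um=t\Sm(\Ix+t\Sm)^{-1}.
\]
Let $g^2$ be the smallest positive multiple of $\eta$ with $g^2(\tr(\Um)+\eta n)\ge\|\Um\wv\|^2$. Then $g^2\le3/\eta$ and $(g^2-\eta)\tr(\Um)\le\|\Um\wv\|^2$. Consider the auxiliary vector $\xv\sim\mathcal N(\Um\wv/g,\ \Ix-\Um)$. It satisfies
\[
\Ex\|\xv\|^2=\|\Um\wv\|^2/g^2+n-\tr(\Um)\le(1+\eta)n,\qquad\mathrm{Var}(\|\xv\|^2)\le10n.
\]
Like the equalized noise in~\cite{HN}, it is confined with high probability to a sphere that does not depend on the matrix. With $D_0=\wv^T\Sm(\Ix+t\Sm)^{-1}\wv$ and $\tr(\Um)\le tn$,
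\[
\Ex\|\wv-g\xv\|_{\Sm}^2=\frac{\wv^T\Um(\Ix-\Um)\wv+g^2\tr(\Um)}{t}\le\frac{\wv^T\Um\wv+\eta\,\tr(\Um)}{t}\le D_0+\eta n.
\]
Put $d^2=(1+\eta)(D_0+\eta n)$. By the inequalities of Markov and Chebyshev, the set
\[
S_0=\big\{\xv:\ \|\xv\|^2\le(1+2\eta)n,\ \ \|\wv-g\xv\|_{\Sm}\le d\big\}
\]
has probability at least $\eta/3$ for large $n$.

The differential entropy of $\xv$ is $h\ge\frac n2\log(2\pi e)-nR$. Its negative log-density has mean $h$ and variance $n/2$, so the density is at most $e^{-h+n^{2/3}}$ outside an event of vanishing probability. Hence $\vol(S_0)\ge\frac\eta4e^{h-n^{2/3}}$. With $\rho=e^{R+\eta}/\sqrt{2\pi e}$, we obtain, uniformly in $\Sm$, $t$ and $\wv$,
\begin{equation}
\vol(\rho S_0)\ge e^{\eta n/2}.
\label{eq:volume}
\end{equation}

{\em Codebook:} Let $\epsilon<\eta/2$ be small in terms of $R$ and $\eta$. Among the $n\times n$ matrices with $\|\Hm\|_F^2\le n$, choose a maximal set that is $\epsilon$-separated in operator norm. The operator-norm balls of radius $\epsilon/2$ about its members are disjoint. They lie in the Frobenius ball of radius $2\sqrt n$, whose volume is at most $(8\pi e/n)^{n^2/2}$. For large $n$, a matrix with independent $\mathcal N(0,1/n)$ entries has operator norm at most $3$ with probability at least $\frac12$~\cite{DS}. The operator-norm ball of radius $3$ therefore has volume at least $\frac12(2\pi/n)^{n^2/2}$, and the net has at most $2(20/\epsilon)^{n^2}$ members.

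Let $\mathcal F$ consist of the pairs
\[
S=\rho\,\big\{\xv:\|\xv\|^2\le(1+2\eta)n,\ \|\Hm(\wv'-g\xv)\|\le d'\big\},\qquad\Mm=\Ix+\Hm^T\Hm,
\]
where $\Hm$ is in the net, $\wv'\in\frac1n\ints^n\cap\ball(2\sqrt n)$, $g$ is any of its possible values, and $d'\le3n$ is a positive integer. Add the ball $\ball=\ball\big((\rho\sqrt{1+2\eta}+\epsilon)\sqrt n\big)$, paired with $\Ix$. Since $\log|\mathcal F|=O(n^2)$, Theorem~\ref{thm:uniform} supplies a lattice $\lat$ for this collection. By part~(b) and~\eqref{eq:basic},
\[
|\lat\cap\ball|\le e^{\epsilon n}\big(e^{R+\eta}\sqrt{1+2\eta}+2\epsilon\sqrt{2\pi e}\big)^n\le e^{n(R+3\eta)}.
\]
Let $\mathcal T$ be the set of values of $g/\rho$.

{\em Distortion:} Given $\Sm$, $t$ and $\wv$, choose $\Hm$ and $\wv'$ with $\|\Hm-\Sm^{1/2}\|_{op}\le\epsilon$ and $\|\wv-\wv'\|\le n^{-1/2}$. For all $\xv\in\ball(2\sqrt n)$,
\begin{equation}
\Big|\|\wv-g\xv\|_{\Sm}-\|\Hm(\wv'-g\xv)\|\Big|\le\Delta\triangleq\epsilon\big(\sqrt2+2\sqrt{3/\eta}\big)\sqrt n+1.
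\label{eq:net}
\end{equation}
Take $d'=\lceil d+\Delta\rceil$, which is at most $3n$ because $D_0\le2n^2$. The corresponding set $S$ contains $\rho S_0$. By~\eqref{eq:volume} and part~(a), there are $\vv\in\lat$ and $\sv\in S$ such that $\|\vv-\sv\|$ and $\|\Hm(\vv-\sv)\|$ are both at most $\epsilon\sqrt n$. In particular $\vv\in\ball$, and~\eqref{eq:net} applies to $\vv/\rho$. With $\tau=g/\rho$,
\[
\|\wv-\tau\vv\|_{\Sm}\le d'+\tau\epsilon\sqrt n+\Delta\le d+\eta\sqrt n.
\]
Finally, $(d+\eta\sqrt n)^2\le(1+\eta)d^2+2\eta n\le(1+3\eta)D_0+6\eta n$.
\end{proof}

\subsection{Gaussian source}

Let $\wv\sim\mathcal N(\zero,\Ix)$ and $\tr(\Sm)=n$. The random-coding curve of~\cite{HOP} is given parametrically by
\begin{equation}
R=\frac1{2n}\log\det(\Ix+t\Sm),\qquad D_{\rm rc}(\Sm,R)=\frac1n\tr\big(\Sm(\Ix+t\Sm)^{-1}\big).
\label{eq:rc}
\end{equation}
Let $R_{\rm wf}(\Sm,D)$ be the reverse waterfilling rate, which is a lower bound even for codebooks designed with knowledge of $\Sm$. Define the gap $\mathcal G=R-R_{\rm wf}(\Sm,D_{\rm rc}(\Sm,R))$.

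\begin{corollary}
For large $n$, the lattice quantizer of Theorem~\ref{thm:quant} has rate at most $R+4\eta$. For all $\Sm$ simultaneously, its mean distortion per dimension is at most $D_{\rm rc}(\Sm,R)+10\eta$. Apart from these arbitrarily small terms, its gap to waterfilling is as follows.
\begin{itemize}
\item For every $\Sm$: $\mathcal G\le0.11$ bit.
\item When the nonzero eigenvalues of $\Sm$ are equal: $\mathcal G=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $t$ from~\eqref{eq:rc}, average~\eqref{eq:main} over the event $\|\wv\|^2\le2n$, and use $D_{\rm rc}\le1$. Outside this event send $\vv=\zero$. By isotropy, this adds $\Ex[\|\wv\|^2\mathbf 1\{\|\wv\|^2>2n\}]=o(1)$ to the total distortion, whatever $\Sm$ is. The first bound on $\mathcal G$ is~\cite[Theorem~3]{HOP}, which states that the rate in~\eqref{eq:rc} exceeds the waterfilling rate at the same distortion by at most $0.11$ bit, for every spectrum. If there are $k$ equal nonzero eigenvalues, both curves reduce to $D=e^{-2nR/k}$.
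\end{proof}

\begin{remark}
The lattice of Theorem~\ref{thm:quant}, like any other, is cubic in some Hilbert norm. The corollary shows that, at a fixed rate and in high dimension, this does not force the $0.254$-bit loss. That figure is derived for an error uniform on a Voronoi cell that is small relative to the source in every direction. No such assumption is made here, and the lattice point is sought near $\Um\wv$ rather than near $\wv$.
\end{remark}

\section{Conclusion}

One lattice, cut by one sphere, matches the random-coding performance under all quadratic weightings at any fixed rate. The weight matrix enters only at the encoder, through an MMSE matrix and the search that follows it. The underlying averaging theorem also gives lattices whose covering, quantization and coding properties survive every linear map of bounded condition number. The lattices are obtained by a random choice, the convergence established here is slow, and no efficient search algorithm is claimed. How fast the rate or the condition number may grow with the dimension remains open.

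\appendices

\section{Proof of Lemma~\ref{lem:hash}}
\label{app:hash}

We first prove a statement about Fourier coefficients. Let $0<\vartheta<1$, and let $\nu$ be a complex function on $\ints^m$ whose support has diameter at most $L\sqrt m$. Suppose $\sum|\nu(\yv)|\le1$ and $|\nu(\yv)|\le e^{-\delta m}$. Write $\hat\nu(\av)=\sum\nu(\yv)e(\av^T\yv)$. We claim that, for some $\alpha>0$ depending only on $\delta$ and $L$, and for all large $m$,
\begin{equation}
\prob\big(|\hat\nu(\av)|\ge\vartheta\big)\le m^{-\alpha m/5}.
\label{eq:fourier}
\end{equation}
After a translation, $\|\yv\|\le L\sqrt m$ on the support. We may assume $\sum|\nu|\ge\vartheta$. The probability distribution $\mu=|\nu|/\sum|\nu|$ then satisfies $|\nu|\le\mu\le e^{-\delta m}/\vartheta$. Choose $0<\alpha<\frac14$ so small that
\begin{equation}
\binom m{\lfloor2\alpha m\rfloor}e^{\alpha L^2m}\big(1+\sqrt{\pi/\alpha}\big)^{2\alpha m}\le e^{\delta m/2},
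\label{eq:alpha}
\end{equation}
and let $\lambda=\alpha\vartheta/4$.

For $\yv$ in the support, consider the conditional law under $\mu$ of coordinate $i$, given $y_1,\ldots,y_{i-1}$. Call $i$ {\em open} if this law has no atom larger than $1-\lambda$. Call $i$ {\em missed} if it is not open and $y_i$ differs from the most likely value. Call $\yv$ {\em rich} if it has at least $\alpha m$ open coordinates.

The expected number of missed coordinates is at most $\lambda m$, so it exceeds $\alpha m$ with probability at most $\vartheta/4$. Consider a vector that is not rich and has at most $\alpha m$ missed coordinates. It is determined by a set of $\lfloor2\alpha m\rfloor$ positions containing the open and missed ones, together with its entries there, because all other entries can be predicted in order. By~\eqref{eq:count} with $s=\alpha$, the number of such vectors is bounded by the left side of~\eqref{eq:alpha}. Their total mass is at most $e^{-\delta m/2}/\vartheta\le\vartheta/4$. Hence the restriction $\nu_0$ of $\nu$ to rich vectors satisfies $|\hat\nu-\hat\nu_0|\le\vartheta/2$.

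Fix $\zv\in\ints^m$. Draw $m$ independent vectors from $\mu$, and reveal their coordinates in parallel. Call step $i$ {\em active} if $i$ is open for at least $\alpha m/2$ of the vectors. This is determined by the earlier steps, and given those steps the $m$ new entries are independent. By Lemma~\ref{lem:KR}, at an active step they sum to $z_i$ with conditional probability at most
\[
p=C_0(\lambda\alpha m/2)^{-1/2}<1.
\]
It follows by successive conditioning that
\[
\Ex\big[\mathbf 1\{\text{the vectors sum to }\zv\}\;p^{-(\text{number of active steps})}\big]\le1.
\]
If all the vectors are rich, there are at least $\alpha m^2$ open entries. Inactive steps account for at most half of this number, so at least $\alpha m/2$ steps are active. The $m$-fold convolution of $\nu_0$ therefore obeys $|\nu_0^{*m}(\zv)|\le p^{\alpha m/2}$. Since $\sum_{\zv}|\nu_0^{*m}(\zv)|\le1$, Parseval's identity gives
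\[
\Ex|\hat\nu_0(\av)|^{2m}=\sum_{\zv}|\nu_0^{*m}(\zv)|^2\le p^{\alpha m/2}.
\]
By Markov's inequality, the left side of~\eqref{eq:fourier} is at most $(2/\vartheta)^{2m}p^{\alpha m/2}=e^{O(m)}m^{-\alpha m/4}$, which proves the claim.

Now let $\omega_j$ be the left endpoint of $I_j$. Apply Lemma~\ref{lem:ET} to the points $x_j=\av^T\yv_j-\omega_j$, with $H=\lceil2/\theta\rceil$; we may assume $\theta\le1$. The exponential sums are $N\hat\nu_h(h\av)$, where
\[
\nu_h(\yv)=\frac1N\sum_{j:\,\yv_j=\yv}e(-h\omega_j).
\]
Each $\nu_h$ satisfies the hypotheses of the claim, and $h\av$ is uniform modulo $\ints^m$. A deviation of $\theta N$ forces $|\hat\nu_h(h\av)|\ge\theta/(6H)$ for some $h\le H$. Its probability is at most $Hm^{-\alpha m/5}$, and the lemma holds with $c_1=\alpha/6$.

\section{Proof of Lemma~\ref{lem:heavy}}
\label{app:heavy}

Let $\mathcal K$ be the set of nonzero $\kv\in\ints^m$ with at most $\gamma m$ nonzero entries, each of magnitude at most $q$. Choose $\gamma$ so small that $|\mathcal K|\le e^{r/40}$ for large $m$. For a fixed $\kv\in\mathcal K$, the entries $\chi_j$ of $\Am^T\kv$ are independent and uniform modulo one, and $\prob(|\cos2\pi\chi_j|\le\sqrt3/2)=\frac23$. By Hoeffding's inequality, this bound on the cosine holds for at least $r/2$ indices $j\le r$, except with probability $e^{-r/18}$. With probability tending to one, this is so for all $\kv\in\mathcal K$.

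Fix such an $\Am$, and let $\xiv$ be uniform on $\Xi$. The mean of $e(\kv^T\Am\xiv)$ is $\prod_{j\le r}\cos2\pi\chi_j$. Inserting a factor $\xi_j\xi_l$ alters at most two terms of the product. Hence, for all $\kv\in\mathcal K$ and all $j,l$,
\begin{equation}
\big|\Ex[e(\kv^T\Am\xiv)]\big|,\ \ \big|\Ex[\xi_j\xi_l\,e(\kv^T\Am\xiv)]\big|\le(\sqrt3/2)^{r/2-2}\le2e^{-r/14}.
\label{eq:decay}
\end{equation}

Let $\Phi(x)=\sum_{|k|<q}(1-|k|/q)e(kx)\ge0$ be the Fej\'er kernel. Put $x_i=\av_i^T\xiv-\psi_i$, and form the Riesz-type product $W=\prod_{i\in J}\Phi(x_i)$. Both $\Phi(x)$ and $\Phi(x)\sin^2\pi x$ have degree at most $q$ and Fourier coefficients of modulus at most one. Their constant terms are $1$ and $1/(2q)$, respectively. Expand the products, and bound the nonconstant terms by~\eqref{eq:decay}. The absolute values of the entries of $\Mm_1$ sum to at most $m\,\tr(\Mm_1)$, so, uniformly in all the data,
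\[
\Ex W=1+o(1),\qquad\Ex\big[W\|\xiv\|_{\Mm_1}^2\big]\le(1+o(1))\,\tr(\Mm_1),\qquad\Ex[W\sin^2\pi x_i]=\frac1{2q}+o(1).
\]
Moreover,
\[
\langle x\rangle\le\tfrac12|\sin\pi x|\le\tfrac14\big(q^{-1/2}+q^{1/2}\sin^2\pi x\big).
\]
Under the distribution on $\Xi$ proportional to $W$, the bracket in~\eqref{eq:heavy} thus has mean at most
\[
(1+o(1))\frac{\tr(\Mm_1)}{T^2}+\Big(\frac38+o(1)\Big)\frac{T^2}{\sqrt q}\sum_{i\in J}b_i.
\]
Its minimum is no larger than its mean.

\section{Proof of Lemma~\ref{lem:sub}}
\label{app:sub}

Take a prime $N$ between $\exp(4e^{-\beta}m)$ and twice this number. Let $\hv$ be uniform on $(\ints/N\ints)^m$, and let $\mathcal L=\{\zv:\hv^T\zv\equiv0\bmod N\}$. A vector outside $N\ints^m$ belongs to $\mathcal L$ with probability $1/N$. Since $\sum_ke^{-sk^2}\le1+3e^{-s}$ for $s\ge1$,
\[
\Ex\sum_{\zv\in\mathcal L\setminus\{\zero\}}e^{-\beta\|\zv\|^2}\le\frac{(1+3e^{-\beta})^m}{N}+\big(1+3e^{-\beta N^2}\big)^m-1\to0.
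\]
Let $k=\lceil3\log_2N\rceil$, so that $k\le18e^{-\beta}m\le m$ for large $m$. The $2^k-1$ nonempty subset sums of $h_1,\ldots,h_k$ are uniform and pairwise independent. By Chebyshev's inequality and a union bound, they miss some residue with probability at most $N^2/(2^k-1)$, which tends to zero. When no residue is missed, each coset of $\mathcal L$ contains a binary vector of weight at most $k$. Some $\hv$ therefore has both required properties.

\begin{thebibliography}{99}

\bibitem{Rogers59} C.~A. Rogers, ``Lattice coverings of space,'' \emph{Mathematika}, vol.~6, pp.~33--39, 1959.

\bibitem{ZF} R.~Zamir and M.~Feder, ``On lattice quantization noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~4, 1996.

\bibitem{Loeliger} H.-A. Loeliger, ``Averaging bounds for lattices and linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~6, 1997.

\bibitem{ELZ} U.~Erez, S.~Litsyn, and R.~Zamir, ``Lattices which are good for (almost) everything,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~10, 2005.

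\bibitem{ORW} O.~Ordentlich, O.~Regev, and B.~Weiss, ``New bounds on the density of lattice coverings,'' \emph{J. Amer. Math. Soc.}, vol.~35, 2022.

\bibitem{LV} L.~Luzzi and R.~Vehkalahti, ``Almost universal codes achieving ergodic MIMO capacity within a constant gap,'' arXiv:1507.07395.

\bibitem{CLB} A.~Campello, C.~Ling, and J.-C. Belfiore, ``Universal lattice codes for MIMO channels,'' arXiv:1603.09263.

\bibitem{HN} A.~Hindy and A.~Nosratinia, ``Lattice coding and decoding for multiple-antenna ergodic fading channels,'' arXiv:1702.08099.

\bibitem{MWZ} E.~Martinian, G.~W. Wornell, and R.~Zamir, ``Source coding with distortion side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, 2008.

\bibitem{HOP} A.~Harbuzova, O.~Ordentlich, and Y.~Polyanskiy, ``Price of metric universality in vector quantization is at most 0.11 bit,'' arXiv:2602.05790.

\bibitem{WaterSIC} E.~Lifar, S.~Savkin, O.~Ordentlich, and Y.~Polyanskiy, ``WaterSIC: Information-theoretically (near) optimal linear layer quantization,'' arXiv:2603.04956.

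\bibitem{OP} O.~Ordentlich and Y.~Polyanskiy, ``High-rate quantized matrix multiplication II,'' arXiv:2605.13768.

\bibitem{Rogozin} B.~A. Rogozin, ``An estimate for concentration functions,'' \emph{Theory Probab. Appl.}, vol.~6, 1961.

\bibitem{Montgomery} H.~L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}. American Mathematical Society, 1994.

\bibitem{Rogers55} C.~A. Rogers, ``Mean values over the space of lattices,'' \emph{Acta Math.}, vol.~94, 1955.

\bibitem{ILL} R.~Impagliazzo, L.~A. Levin, and M.~Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. ACM Symp. Theory of Computing}, 1989.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, ``On two problems of information theory,'' \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, vol.~8, 1963.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol.~1. North-Holland, 2001.

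\end{thebibliography}

\end{document}
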